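\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\sog}{\mathbf{SO}}
\newcommand{\sug}{\mathbf{SU}}
\newcommand{\spg}{\mathbf{Sp}}
\newcommand{\ug}{\mathbf{U}}
\newcommand{\spin}{\mathbf{Spin}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\soa}{\mathfrak{so}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ten}{\Upsilon}
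\newcommand{\der}{{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Characteristic connections and symmetric spaces]{Characteristic connections for special Riemannian geometries modeled on symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H\subset\sog(n)$ be the isotropy group of an irreducible symmetric space $G/H$ of rank at least two. Let $\ten$ be any $H$-invariant symmetric tensor that is not built from the metric alone. An $H$ structure is nearly integrable if $\ten$ is a Killing tensor. We show that this condition does not depend on $\ten$, and we determine all $G/H$ for which it is equivalent to the existence of an $H$-connection with totally skew symmetric torsion.

The equivalence holds unless $G/H$ is ${\bf E}_6/{\bf F}_4$ or a Hermitian space of rank two that is not of tube type. For every exception we construct a compact nearly integrable manifold without such a connection. In the Hermitian exceptions the only further obstruction is the failure of the Nijenhuis tensor to be a 3-form.

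This extends Nurowski's theorem from dimensions 5, 8, 14 and 26 to the whole of Cartan's list in rank at least two. It shows that his additional hypothesis in dimension 26 cannot be removed, and it settles the existence question for all ten geometries that he proposed in connection with the `magic square'.

\vskip5pt\centerline{\small\textbf{MSC classification}: 53C10, 53C35, 53B05}
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In \cite{BN,N} Bobie\'nski and Nurowski considered Riemannian manifolds whose structure group is reduced by one of Cartan's isoparametric cubics $\ten$. The dimensions are 5, 8, 14 and 26, and the groups $H$ are $\sog(3)$, $\sug(3)$, $\spg(3)$ and ${\bf F}_4$. Such a structure is called \emph{nearly integrable} if $\ten$ is a Killing tensor, that is, if
\begin{equation}\label{ni}
(\nabla^{LC}_v\ten)(v,\dots,v)=0\qquad\text{for all }v.
\end{equation}
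This is necessary for the existence of an $H$-connection with totally skew symmetric torsion. We call any such connection \emph{characteristic}; for uniqueness see Remark \ref{uniq}.

The main result of \cite{N} is that \eqref{ni} is also sufficient in dimensions 5, 8 and 14. In dimension 26 one must assume in addition that a 52-dimensional component of the Levi-Civita connection vanishes. The argument is pointwise, so it does not decide whether this component can be nonzero on a nearly integrable manifold.

The four representations are isotropy representations of symmetric spaces. Ten further symmetric spaces, most of them taken from the `magic square', were proposed as models in \cite{N}. It was asked there which tensors define the corresponding geometries, and whether they admit characteristic connections. Gutt \cite{Gu} found defining symmetric tensors for eight of them, and proved that \eqref{ni} is sufficient for the four Hermitian ones among these. Fino and Nurowski \cite{FN} treated the geometry modeled on $\sug(4)/\sog(4)$. This suggests the general question:

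\medskip
\centerline{\it For which symmetric spaces $G/H$ does every nearly integrable}
\centerline{\it $H$ structure admit a characteristic connection?}
\medskip

Throughout, $G/H$ is a simply connected irreducible Riemannian symmetric space of compact type and rank $r\geq2$, with Cartan decomposition $\fg=\fh\oplus V$. We identify $H$ with its image in $\sog(V)$, and symmetric tensors with homogeneous polynomials. We let $\ten$ be \emph{any} homogeneous $H$-invariant polynomial on $V$ that is not constant on the unit sphere. There is no such polynomial in rank one. An $H$ structure is nearly integrable if it satisfies \eqref{ni} for this $\ten$.

\begin{theorem}\label{main}
\begin{itemize}
\item[a)] If an $H$ structure is nearly integrable, then every $H$-invariant symmetric tensor is a Killing tensor. In particular the notion does not depend on $\ten$.
\item[b)] Suppose that $G/H$ is not in the table below. Then an $H$ structure admits a characteristic connection if and only if it is nearly integrable.
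\begin{center}
\begin{tabular}{|l|c|}
\hline
$G/H$&$\dim V$\\
\hline\hline
${\bf E}_6/{\bf F}_4$&$26$\\
\hline
$\sug(m+2)/{\bf S}(\ug(2)\times\ug(m))$, $m\geq3$&$4m$\\
\hline
$\sog(10)/\ug(5)$&$20$\\
\hline
${\bf E}_6/(\spin(10)\cdot\ug(1))$&$32$\\
\hline
\end{tabular}
\end{center}
\item[c)] For each space in the table there is a compact nilmanifold with a nearly integrable $H$ structure which has no characteristic connection on any nonempty open set.
\item[d)] For the spaces in the last three rows, an $H$ structure admits a characteristic connection if and only if it is nearly integrable and the Nijenhuis tensor of its almost complex structure is totally skew symmetric.
\end{itemize}
\end{theorem}

The proof is a study of quadratic vector fields tangent to the orbits of $H$ in $V$. For adjoint representations, Dixmier \cite{D} proved that polynomial vector fields annihilating \emph{all} invariants are generated by the fields of $\fh$. Panyushev \cite{P} extended this to the quasi-split symmetric pairs, apart from one series. These are the pairs whose generic stabilizer is infinitesimally abelian. Linear vector fields were treated for all pairs by Levasseur and Ushirobira \cite{LU}. We consider only quadratic fields, but we allow every generic stabilizer and assume that just one invariant besides the metric is annihilated.

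Two cases of part b) are quoted: group manifolds, from \cite{D}, and $\sug(6)/\spg(3)$, from \cite{N}. All the others, including those known before, are proved here.

\section{$H$ structures on Riemannian manifolds}

\subsection{Restricted roots}
We recall some standard facts \cite{He,Kn}. Let $\la\,,\ra$ be an invariant scalar product on $\fg$. A \emph{Cartan subspace} is a maximal abelian subspace $\fa\subset V$. All Cartan subspaces are conjugate under $H$, any two commuting vectors lie in one, and a regular vector lies in exactly one.

Fix $\fa$, with Weyl group $W$, and let $\fm$ be its centralizer in $\fh$. Let $\Delta$ be the set of positive indivisible restricted roots. For $\alpha\in\Delta$ let $U_\alpha\subset V$ and $\fh_\alpha\subset\fh$ be the sums of the root spaces of $\alpha$ and $2\alpha$. We have orthogonal decompositions
$$V=\fa\oplus\bigoplus_{\alpha\in\Delta}U_\alpha,\qquad\fh=\fm\oplus\bigoplus_{\alpha\in\Delta}\fh_\alpha .$$
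For $u\in U_\alpha$ there is a unique $X_u\in\fh_\alpha$ such that
$$X_up=\alpha(p)u\qquad\text{for all }p\in\fa.$$
For $p\in V$ put $V_p=\{x\in V:[p,x]=0\}=(\fh p)^\perp$. If $p\in\fa$, then $V_p=\fa\oplus\bigoplus_{\alpha(p)=0}U_\alpha$. The gradient of an invariant polynomial at a point of $\fa$ lies in $\fa$.

The next lemma is known; compare \cite{LU}. It shows in particular that $\ten$ reduces the orthogonal group to a group with identity component $H$.

\begin{lemma}\label{simons}
\begin{itemize}
\item[i)] Let $H\subset L\subset{\bf O}(V)$, where $L$ is compact and not transitive on the unit sphere. Then the Lie algebra of $L$ is $\fh$.
\item[ii)] If $A\in{\rm End}(V)$ satisfies $\la Ax,y\ra=0$ whenever $[x,y]=0$, then $A\in\fh$.
\end{itemize}
\end{lemma}

\begin{proof}
Simons' theorem \cite{S,O} states that a compact connected irreducible orthogonal group which is not transitive on the sphere preserves every algebraic curvature tensor with values in its Lie algebra. Apply it to the curvature tensor of $G/H$. The Lie algebra of $L$ then acts by derivations of the Lie triple system $V$, and all of these come from $\fh$. This proves i). In ii), $A$ is skew symmetric and annihilates $\ten$, so we apply i) to the stabilizer of $\ten$.
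\end{proof}

\subsection{Quadratic vector fields}
For a homogeneous quadratic map $q:V\to V$, regarded as a vector field, we write $q(x,y)$ for its polarization and put
$$t(x,y,z)=\la q(x,y),z\ra .$$
If $q$ annihilates $|p|^2$, then $t(p,p,p)=0$, and hence
\begin{equation}\label{cyc}
t(p,p,x)+2t(p,x,p)=0 .
\end{equation}
We introduce two $H$-modules of quadratic fields:
\begin{align*}
\cT&=\{q:\ t(p,p,v)=0\ \text{ whenever }[p,v]=0\},\\
\cI&=\{q_B:\ B\in{\rm Hom}(V,\fh)\},\qquad q_B(p)=B_pp .
\end{align*}
Thus $q\in\cT$ means that $q(p)\in\fh p$ for all $p$. Such a field annihilates all invariants, and $\cI\subset\cT$.

Given an $H$ structure, choose any $H$-connection $\nabla$ and write $\nabla^{LC}=\nabla+\xi$. In an adapted frame at a point $\xi\in{\rm Hom}(V,\soa(V))$, and we put $q(p)=\xi_pp$. This field annihilates $|p|^2$.

\begin{proposition}\label{red}
The tensor defined by an invariant polynomial $F$ is Killing if and only if $q$ annihilates $F$ at every point of the manifold. A characteristic connection exists if and only if $q\in\cI$ at every point.
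\end{proposition}

\begin{proof}
Since $\nabla F=0$, we have $(\nabla^{LC}_pF)(p,\dots,p)=-\der F_p(\xi_pp)$. This gives the first claim.

The $H$-connections are the $\nabla+B$, with $B$ an $\fh$-valued 1-form. Such a connection has totally skew torsion if and only if $(\xi-B)_pp=0$ for all $p$, that is, if and only if $q=q_B$. An $H$-equivariant right inverse of $B\mapsto q_B$ gives a smooth global choice of $B$.
\end{proof}

\section{One invariant is enough}

We use Steinberg's theorem that the exterior square of the reflection representation of an irreducible Weyl group of rank at least two is irreducible \cite[Ch.~V, \S2, Exercise 3]{Bo}.

\begin{lemma}\label{weyl}
Let $f$ be a homogeneous $W$-invariant polynomial on $\fa$ that is not constant on the unit sphere. A quadratic vector field on $\fa$ that annihilates $|p|^2$ and $f$ is zero.
\end{lemma}

\begin{proof}
These fields form a $W$-module $\cQ$. Remove an end node from the Dynkin diagram. Let $\omega$ be a unit vector orthogonal to the remaining simple roots, and let $W'$ be the group generated by their reflections. It acts irreducibly on $\omega^\perp$. We show that for every $q\in\cQ$ the bilinear form $t(\omega,\cdot,\cdot)$ is symmetric.

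Use $y\in\omega^\perp$ as the coordinate of the point $\sqrt{1-|y|^2}\,\omega+y$ of the sphere. The function $f$ is analytic and nonconstant in $y$. Let $f_k$ be its first nonzero Taylor term of positive degree. The lowest order term of the equation $qf=0$ is $\partial_{q(\omega)}f_k=0$. Since $f_k$ is $W'$-invariant, $\{v\in\omega^\perp:\partial_vf_k=0\}$ is a proper $W'$-invariant subspace, and so it is zero. Hence $q(\omega)=0$, and by \eqref{cyc}
$$t(\omega,\omega,\cdot)=t(\omega,\cdot,\omega)=0 .$$

It remains to prove symmetry on $\omega^\perp$, and for this we may assume $r\geq3$. Let $\alpha,\beta$ be adjacent simple roots of $W'$. They span a plane $E$, and their reflections generate a dihedral group $D$ of order at least 6. Put
$$q'=\sum_{w\in D}\det(w)\,w\cdot q\in\cQ .$$
Its trilinear form $t'$ transforms under $D$ by the determinant. Take each argument of $t'$ in $E$ or in $E^\perp$, and let $J$ generate the rotations of $E$.
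\begin{itemize}
\item If at most one argument is in $E$, then $t'$ vanishes, because the determinant occurs neither in the trivial representation nor in $E$.
\item On $E\times E\times E$ the form $t'$ defines a quadratic field on $E$ annihilating $|p|^2$. This field is $\lambda(p)Jp$ with $\lambda\in E^*$, and $\lambda$ is $D$-invariant. So it vanishes.
\item A quadratic form on $E$ that transforms by the determinant vanishes on at least three mirrors, so it is zero. Hence, for $z\in E^\perp$, the form $t'(\cdot,\cdot,z)$ vanishes on $E$, and $t'(z,\cdot,\cdot)$ is a multiple of the area form of $E$.
\end{itemize}
Therefore $q'(p)=\ell(p)Jp$ with $\ell$ linear.

If $\ell\neq0$, then $J$ annihilates $f$. The elements of $\soa(\fa)$ annihilating $f$ form a $W$-submodule, which by Steinberg's theorem is then all of $\soa(\fa)$. This contradicts the assumption on $f$. So $q'=0$, which gives $t(\omega,\alpha,\beta)=t(\omega,\beta,\alpha)$. This holds for all $q\in\cQ$, and the $W'$-orbit of $\alpha\wedge\beta$ spans $\bigwedge^2\omega^\perp$. The asserted symmetry follows.

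Since $\cQ$ is $W$-invariant and $W\omega$ spans $\fa$, the form $t$ is symmetric in its last two arguments. It is thus totally symmetric, and $t(p,p,p)=0$ gives $t=0$.
\end{proof}

\begin{proposition}\label{one}
A quadratic vector field on $V$ that annihilates $|p|^2$ and $\ten$ belongs to $\cT$.
\end{proposition}

\begin{proof}
Let $\fa$ be any Cartan subspace. Restrict the field to $\fa$ and project it orthogonally to $\fa$. The result annihilates $|p|^2$ and $\ten|_\fa$, since both gradients lie in $\fa$. Every orbit meets $\fa$, so $\ten|_\fa$ is not constant on the sphere. By Lemma \ref{weyl}, $t$ vanishes on $\fa\times\fa\times\fa$. Any two commuting vectors lie in some $\fa$.
\end{proof}

Together with Proposition \ref{red} this proves part a) of Theorem \ref{main}. It also shows that b) holds for $G/H$ as soon as $\cT=\cI$.

\section{Characteristic connection: the general case}\label{gen}

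In this section we assume that $\fg$ is simple and that one of the following holds:
\begin{itemize}
\item $\fm=0$;
\item $r\geq3$ and $G/H$ is not a complex Grassmannian.
\end{itemize}
Given $q\in\cT$, we shall construct the required map $B$ on each Cartan subspace separately, and then show that the pieces form one linear map.

\subsection{The centralizer}

\begin{lemma}\label{faith}
Let $0\neq p\in V$. If $Z\in\fh$ annihilates $p$ and $V_p^\perp$, then $Z=0$.
\end{lemma}

\begin{proof}
The element $Z$ centralizes $[p,\fg]=V_p^\perp\oplus[p,V_p^\perp]$. The subalgebra generated by $[p,\fg]$ is normalized by $[p,\fg]$ and by the centralizer of $p$. It is therefore a nonzero ideal, so it equals $\fg$, and $Z$ is central.
\end{proof}

\begin{lemma}\label{cent}
There are a Lie algebra $\hat\fm=\bigoplus_j\fs_j$ containing $\fm$, and subsets $\Delta_j\subset\Delta$, with the following properties.
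\begin{itemize}
\item[i)] The action of $\fm$ on $U_\alpha$ extends to an action of $\hat\fm$ whose kernel is the sum of the $\fs_j$ with $\alpha\notin\Delta_j$.
\item[ii)] Each $\Delta_j$ spans $\fa^*$.
\item[iii)] The roots in the plane spanned by two distinct elements of $\Delta_j$ form an irreducible root system.
\item[iv)] Either $\hat\fm=\fm$, or there is a subsystem of type $A_2$ meeting every $\Delta_j$.
\end{itemize}
\end{lemma}

\begin{proof}
By the classification \cite[Appendix C]{Kn}, the centre of $\fm$ has dimension at most one unless $G/H$ is a complex Grassmannian or ${\bf E}_6/(\sug(6)\cdot\sug(2))$.

Suppose that the centre has dimension at most one. Let the $\fs_j$ be the simple ideals of $\fm$, together with its centre if this is nonzero. They are mutually orthogonal, and every ideal of $\fm$ is a sum of some of them. Put $\Delta_j=\{\alpha:\fs_jU_\alpha\neq0\}$. Then i) and iv) hold. If all roots in $\Delta_j$ vanished at some $p\neq0$, then $\fs_j$ would annihilate $p$ and $V_p^\perp$, contrary to Lemma \ref{faith}. This proves ii).

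For iii), let $\fm_\alpha$ be the projection to $\fm$ of $[U_\alpha,U_\alpha]\subset\fm\oplus\fh_\alpha$. By invariance of the scalar product, $\fm_\alpha$ is the orthogonal complement of the kernel of the action of $\fm$ on $U_\alpha$. So it contains $\fs_j$ whenever $\alpha\in\Delta_j$. If the roots in the plane of $\alpha$ and $\beta$ form a reducible system, then $[U_\alpha,U_\beta]=0$. The Jacobi identity gives $[U_\alpha,U_\alpha]\perp[U_\beta,U_\beta]$, and so $\fm_\alpha\perp\fm_\beta$. Thus $\alpha$ and $\beta$ cannot both lie in $\Delta_j$.

For ${\bf E}_6/(\sug(6)\cdot\sug(2))$ the root system is $F_4$ and $\fm\simeq\bbR^2$. The action of $\fm$ is read off from $\mathfrak e_6=\soa(8)\oplus\fm\oplus2(8_v\oplus8_s\oplus8_c)$, where $\fa$ is a Cartan subalgebra of $\soa(8)$. The long roots have multiplicity one. The positive short roots form three classes $\Delta_1,\Delta_2,\Delta_3$, each of four mutually orthogonal roots. For $\alpha\in\Delta_j$ the space $U_\alpha$ is a plane, which $Z\in\fm$ rotates with angular velocity $\chi_j(Z)$, and $\chi_1+\chi_2+\chi_3=0$. We embed $\fm$ in $\hat\fm=\bbR^3$ by $(\chi_1,\chi_2,\chi_3)$. Two roots of one class lie in a subsystem $B_2$, and a subsystem $A_2$ of short roots meets all three classes.
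\end{proof}

\subsection{One Cartan subspace at a time}

\begin{proposition}\label{flat}
Let $q\in\cT$. For each Cartan subspace $\fa$ there is a unique linear map $B^\fa:\fa\to\fh$ such that
\begin{equation}\label{key}
2t(p,x,v)=\la B^\fa_px,v\ra\qquad\text{for all }p\in\fa,\ x\in V,\ v\in V_p .
\end{equation}
If $\alpha\in\Delta$ and $\fa'$ is a Cartan subspace containing $\ker\alpha$, then $B^\fa=B^{\fa'}$ on $\ker\alpha$.
\end{proposition}

\begin{proof}
\emph{Uniqueness.} Let $\delta$ be the difference, on $\ker\alpha$, of a solution for $\fa$ and a solution for $\fa'$. By \eqref{key} and skew symmetry, $\delta_pV_p=0$. Hence $\delta_p\in\fm$, and $\delta_pU_\beta=0$ whenever $\beta(p)=0$. If $\fm=0$, then $\delta=0$. Otherwise $r\geq3$, and the $\fs_j$-component of $\delta$ vanishes on $\ker\alpha\cap\ker\beta$ for all $\beta\in\Delta_j$. By Lemma \ref{cent} ii) these subspaces include two distinct hyperplanes of $\ker\alpha$, so again $\delta=0$. This proves the last assertion. Taking $\fa'=\fa$ and letting $\alpha$ vary gives uniqueness.

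\emph{Normalization.} For $q=q_B$ the restriction of $B$ to $\fa$ solves \eqref{key}, because $B_xp\perp V_p$. So we may change $q$ by elements of $\cI$.

For $p\in\fa$ we have $q(p)\in V_p^\perp$. Therefore $q(p)=\sum\alpha(p)u_\alpha(p)$ with linear maps $u_\alpha:\fa\to U_\alpha$. Extend $p\mapsto\sum X_{u_\alpha(p)}$ to a linear map $B$ on $V$ and subtract $q_B$. We may thus assume that $q$ vanishes on $\fa$.

Let $p\in\fa$ and $v\in V_p$. Differentiating $t(hp,hp,hv)=0$ at $h=1$ gives $2t(p,Xp,v)=-t(p,p,Xv)=0$ for $X\in\fh$. Hence
\begin{equation}\label{off}
t(p,x,v)=0\qquad\text{for }p\in\fa,\ x\in V_p^\perp,\ v\in V_p .
\end{equation}
Define $D_p\in{\rm End}(V_p)$ by $\la D_px,v\ra=2t(p,x,v)$. If $x,v\in V_p$ commute, then $v$ commutes with $p+sx$ for all $s\in\bbR$. Since $q\in\cT$, it follows that
\begin{equation}\label{lin}
\la D_px,v\ra=0\qquad\text{for commuting }x,v\in V_p .
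\end{equation}
In particular $D_p$ is skew symmetric. Also $D_p\fa=0$. For $\beta\neq\alpha$, equation \eqref{off} gives $t(p,U_\beta,U_\alpha)=0$ for generic $p\in\ker\alpha$, and hence for all $p\in\ker\alpha$. So $D_p$ preserves each $U_\alpha\subset V_p$.

In view of \eqref{off}, it remains to find a linear map $C:\fa\to\fm$ such that
\begin{equation}\label{goal}
C_p|_{U_\alpha}=D_p|_{U_\alpha}\qquad\text{for all }\alpha\in\Delta,\ p\in\ker\alpha .
\end{equation}
If $\fm=0$, every $U_\alpha$ is a line and $C=0$ will do. From now on $r\geq3$.

\emph{Compatibility.} Let $p\in\fa$, and let $\Pi$ be an irreducible component, of rank at least two, of the system of roots vanishing at $p$. The space $V_\Pi={\rm span}\,\Pi\oplus\bigoplus_{\alpha\in\Pi\cap\Delta}U_\alpha$ is the Lie triple system of an irreducible symmetric space of rank at least two. By \eqref{lin} and Lemma \ref{simons} ii), $D_p$ acts on $V_\Pi$ as an element $Z\in[V_\Pi,V_\Pi]$. This element annihilates ${\rm span}\,\Pi$ and its orthogonal complement in $\fa$. Hence:
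\begin{equation}\label{comp}
\text{there is }Z\in\fm\text{ with }D_p|_{U_\alpha}=Z|_{U_\alpha}\text{ for all }\alpha\in\Pi\cap\Delta .
\end{equation}

Fix $\alpha\in\Delta$. The roots not orthogonal to $\alpha$ span a $W$-invariant subspace, hence all of $\fa^*$. Choose two of them, $\beta$ and $\beta'$, with $\alpha,\beta,\beta'$ independent. Then $\ker\alpha$ is the sum of $\ker\alpha\cap\ker\beta$ and $\ker\alpha\cap\ker\beta'$, and \eqref{comp} applies on both summands. So $D_p|_{U_\alpha}$ is induced by an element of $\fm$ for every $p\in\ker\alpha$.

By Lemma \ref{cent} i) there are unique linear maps $c^\alpha_j:\ker\alpha\to\fs_j$, for $\alpha\in\Delta_j$, such that
$$D_p|_{U_\alpha}=\sum_{j:\,\alpha\in\Delta_j}c^\alpha_j(p)|_{U_\alpha}.$$
By Lemma \ref{cent} iii) and \eqref{comp}, $c^\alpha_j=c^\beta_j$ on $\ker\alpha\cap\ker\beta$ for all $\alpha,\beta\in\Delta_j$.

\emph{Gluing.} Fix $j$ and choose independent $\alpha,\beta,\gamma\in\Delta_j$. There is a unique linear map $c_j:\fa\to\fs_j$ extending $c^\alpha_j$ and $c^\beta_j$. Suppose that $c_j$ extends $c^\lambda_j$ and $c^\mu_j$, and that $\lambda,\mu,\nu\in\Delta_j$ are independent. Then $c_j$ extends $c^\nu_j$, because
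$$\ker\nu=(\ker\nu\cap\ker\lambda)+(\ker\nu\cap\ker\mu).$$
This applies first to every $\nu$ outside the span of $\alpha$ and $\beta$, including $\gamma$. It then applies to the remaining $\nu\neq\alpha$, with $(\lambda,\mu)=(\alpha,\gamma)$.

Thus $C=\sum c_j:\fa\to\hat\fm$ satisfies \eqref{goal}. If $\hat\fm\neq\fm$, take a subsystem $A_2$ as in Lemma \ref{cent} iv). Its $W$-translates have the same property, since they also consist of short roots. If $p$ is annihilated by one of these subsystems, then $C_p$ equals the element $Z\in\fm$ of \eqref{comp}. Such vectors $p$ span $\fa$, so $C$ takes values in $\fm$.
\end{proof}

\subsection{Linearity}

\begin{proposition}\label{general}
Under the assumptions of this section, $\cT=\cI$.
\end{proposition}

\begin{proof}
Let $q\in\cT$. For regular $p$ put $B(p)=B^\fa_p$, where $\fa$ is the Cartan subspace containing $p$. Taking $v=p$ in \eqref{key} and using \eqref{cyc}, we get
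\begin{equation}\label{Bp}
B(p)p=q(p).
\end{equation}
We shall prove that $\der^2B=0$.

Fix $\fa$. By uniqueness, $B^\fa$ depends linearly on $q$, and the construction is $H$-equivariant. Hence $B^{h\fa}_{hp}$ is smooth in $h\in H$ and linear in $p\in\fa$. In particular $B$ is smooth on the regular set.

Let $u\in U_\alpha$ and $h_s=\exp(sX_u)$. The derivative of $B^{h_s\fa}_{h_sp}$ at $s=0$ is linear in $p$. It vanishes on $\ker\alpha$ by the last assertion of Proposition \ref{flat}, since $h_s$ fixes $\ker\alpha$ pointwise. For regular $p$ it equals $\alpha(p)\,\der B_p(u)$. So $\der B_p(u)$ does not depend on the regular vector $p\in\fa$. The same is true of $\der B_p(a)=B^\fa_a$ for $a\in\fa$. Thus $\der B$ is constant on the regular part of every Cartan subspace.

It follows that $\der^2B_p(\fa,\cdot)=0$. It also follows that
$$\alpha(p)\,\der^2B_p(u,\cdot)=\tfrac{\der}{\der s}\big|_{s=0}\,\der B_{h_sp}$$
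does not depend on the regular vector $p\in\fa$. If $w\in U_\beta$ with $\beta\neq\alpha$, then both $\alpha(p)\,\der^2B_p(u,w)$ and $\beta(p)\,\der^2B_p(u,w)$ are independent of $p$. Since $\alpha$ and $\beta$ are not proportional, $\der^2B_p(u,w)=0$.

Now put
$$V'=\fa\oplus U_\alpha,\qquad V''=\ker\alpha\oplus\bigoplus_{\beta\neq\alpha}U_\beta .$$
We have shown that $\der^2B_p(V',V'')=0$. The same argument applies to the Cartan subspace $h_s\fa$, and $h_s$ preserves both $V'$ and $V''$. So $\der^2B_{h_sp}(V',V'')=0$ for all $s$. Differentiating gives $\der^3B_p(u,V',V'')=0$.

Differentiate \eqref{Bp} three times, in directions $u,u'\in U_\alpha$ and $y\in V''$:
$$\der^3B_p(u,u',y)\,p+\der^2B_p(u,y)\,u'+\der^2B_p(u',y)\,u+\der^2B_p(u,u')\,y=0 .$$
The first three terms vanish, so $\der^2B_p(u,u')$ annihilates $V''$. Lemma \ref{faith}, applied at a generic point of $\ker\alpha$, gives $\der^2B_p(u,u')=0$.

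Hence $\der^2B=0$. Being homogeneous of degree one, $B$ agrees with a linear map near a regular vector. By \eqref{Bp} the polynomial map $q$ agrees with an element of $\cI$ on an open set, and therefore everywhere.
\end{proof}

\section{Hermitian models}\label{herm}

Let $G/H$ be Hermitian, of any rank $r\geq2$. Write $V_\bbC=P^+\oplus P^-$ for the decomposition into types. The summands are abelian and dual to each other. We denote points of $V_\bbC$ by $(z,w)$ and put
$$Q(z)w=\tfrac12[[z,w],z]\in P^+ .$$
The form $\la Q(z)w,w'\ra$ is symmetric in $w$ and $w'$.

The centre of $H$ splits $\cT_\bbC$ into weight spaces $\cT_{\pm1}$ and $\cT_{\pm3}$, and complex conjugation exchanges opposite weights. The fields of weights 1 and 3 have the respective forms
$$\big(a(z),\,b(z,w)\big)\qquad\text{and}\qquad\big(0,\,\varphi(z)\big),$$
with $a,\varphi$ quadratic and $b$ bilinear. Since $\fh$ preserves $P^\pm$, we have $\cI_\bbC\subset\cT_1\oplus\cT_{-1}$.

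\begin{proposition}\label{wt1}
$\cT_1\oplus\cT_{-1}=\cI_\bbC$.
\end{proposition}

\begin{proof}
Let $e\in P^+$ be a highest root vector, and let $e$, $\tau=[e,f]$, $f\in P^-$ be a standard $\mathfrak{sl}_2$-triple. Scale the invariant form so that $\la e,f\ra=1$. The eigenspaces of $\tau$ give $P^+=\bbC e\oplus P_1\oplus P_0$, with eigenvalues $2,1,0$, and $P_0\neq0$ because $r\geq2$. Write $z=se+A+v$ accordingly.

The eigenvalues of $\tau$ on $\fh_\bbC$ lie in $\{0,\pm1\}$, and the $(-1)$-eigenspace is the abelian algebra $[P_1,f]$. We have $[v,f]=0$, $[[A,f],e]=A$ and $[[A,f],v]=0$. Hence
\begin{equation}\label{Qf}
Q(z)f-sz=Q(A)f-sv\in P_0 .
\end{equation}
The irreducible module $P^+$ is generated from $e$ by $[P_1,f]$. Therefore the vectors $Q(A)f=\frac12({\rm ad}[A,f])^2e$ span $P_0$. Likewise, $\fh_\bbC f$ is the annihilator of $P_0$ in $P^-$.

Let $(a,b)\in\cT_1$. This field annihilates the invariant
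$$F(z,w)=\la Q(z)w,w\ra-\la z,w\ra^2 .$$
By \eqref{Qf}, $F(z,f)=0$ for all $z$. So at the point $(z,f)$ only the derivative in $w$ contributes, and we obtain
$$\la Q(A)f-sv,\,y(z)\ra=0 ,$$
where $y(z)\in P_0^*$ is the restriction of $b(z,f)$ to $P_0$. Write $y(z)=sy_1+y_2(A)+y_3(v)$ and separate the terms by their degrees in $s,A,v$. The terms of type $s^2v$ give $y_1=0$. Those of type $sAv$ give $y_2=0$. Those of type $A^2v$ give $y_3=0$, since the vectors $Q(A)f$ span $P_0$. Thus $b(z,f)\in\fh_\bbC f$.

The space $\cT_1$ is $H_\bbC$-invariant. Hence, for each $z$, the linear field $b(z,\cdot)$ on $P^-$ is tangent to the whole orbit $Y=H_\bbC f$. Let $L\subset{\bf GL}(P^-)$ be the identity component of the stabilizer of the cone $\overline Y$. It acts irreducibly, so it is reductive. Choose a maximal compact subgroup of $L$ containing $H$. As a real $H$-module $P^-$ is $V$, so this subgroup preserves the scalar product of $V$. It is not transitive on the sphere, because $\overline Y\neq P^-$. By Lemma \ref{simons} i), the Lie algebra of $L$ is $\fh_\bbC$.

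Thus $b(z,w)=B_zw$ with $B:P^+\to\fh_\bbC$ linear. Since the field annihilates $\la z,w\ra$, we also have $a(z)=B_zz$. So $\cT_1\subset\cI_\bbC$, and the claim for $\cT_{-1}$ follows by conjugation.
\end{proof}

\begin{proposition}\label{wt3}
If $G/H$ is of tube type, or is a complex Grassmannian of rank at least three, then $\cT=\cI$.
\end{proposition}

\begin{proof}
Let $(0,\varphi)\in\cT_3$. It annihilates $\la Q(z)w,w\ra$, so $Q(z)\varphi(z)=0$. In the tube case $Q(z)$ is invertible for generic $z$, and so $\varphi=0$.

For a Grassmannian, $P^+={\rm Hom}(\bbC^r,\bbC^m)$ with $3\leq r\leq m$, and $Q(z)w=zwz$. A generic $z$ is injective, so $\varphi(z)z=0$. Thus each row of $\varphi$ is a covector which depends quadratically on the columns $z_1,\dots,z_r$ and annihilates all of them. Each of its multihomogeneous components has the same property. Such a component is independent of at least one column, so it vanishes.
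\end{proof}

\begin{proof}[Proof of Theorem \ref{main} d)]
We use the notation of Proposition \ref{red}. The torsion of $\nabla$ is $T(x,y)=\xi_yx-\xi_xy$, so that $\la T(y,x),x\ra=-\la q(x),y\ra$. The Nijenhuis tensor $\la N(\cdot,\cdot),\cdot\ra$ has type $(3,0)+(0,3)$. Since $\nabla$ preserves the almost complex structure, on vectors of $P^+$ it is a nonzero constant multiple of $\la T(\cdot,\cdot),\cdot\ra$.

Hence $N$ is totally skew if and only if $\la q(x),y\ra=0$ for $x,y\in P^+$. This says that $q$ has no components of weight $\pm3$. Now apply Propositions \ref{red}, \ref{one} and \ref{wt1}.
\end{proof}

The necessity of the condition on $N$ is a special case of a theorem of Friedrich and Ivanov \cite{FI} on almost Hermitian manifolds.

\section{The remaining models}

\begin{proposition}\label{quat}
For $\spg(m+2)/(\spg(2)\times\spg(m))$ with $m\geq2$ we have $\cT=\cI$.
\end{proposition}

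\begin{proof}
We complexify. A point of $V_\bbC$ is a quadruple $x=(x_1,\dots,x_4)$ of vectors in the symplectic space $(\bbC^{2m},\omega)$. The functions $\omega(x_i,x_j)$ form a map $\mu$ to $\bigwedge^2\bbC^4=\bbC\oplus\bbC^5$. The first factor of $\fh_\bbC$ acts on the target as $\soa(5,\bbC)$. In adapted coordinates $\mu=(\mu_0;\mu_1,\dots,\mu_5)$, and $\mu_0$ and $\mu_1^2+\dots+\mu_5^2$ are invariants.

The quadrics $\mu_1,\dots,\mu_5$ form a regular sequence. Indeed, for $m=2$ their zero set in $\bbC^{16}$ consists of the conformally symplectic matrices and the matrices whose image lies in a Lagrangian plane. Both sets have dimension 11. For $m>2$ the zero cone has codimension at least 5, because its intersection with this linear subspace does.

Let $q=(q_1,\dots,q_4)\in\cT_\bbC$. Then $q\mu_0=0$ and $\sum_{i=1}^5\mu_i\cdot q\mu_i=0$. By exactness of the Koszul complex, $q\mu_i=\sum_jA_{ij}\mu_j$ for a skew matrix $A$ of linear forms. After subtracting the corresponding element of $\cI_\bbC$ we have $q\mu=0$, that is,
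\begin{equation}\label{sym}
\omega(q_i,x_j)=\omega(q_j,x_i)\qquad\text{for all }i,j .
\end{equation}

We separate \eqref{sym} by multidegree. Let $a,b\neq i$, possibly with $a=b$, and choose $j\notin\{i,a,b\}$. The terms of type $x_ax_bx_j$ show that $q_i$ has no part of type $x_ax_b$. Hence
$$q_i=q_i'(x_i)+\sum_{a\neq i}S^a_i(x_a)\,x_i ,$$
with $q_i'$ quadratic and $S_i^a:\bbC^{2m}\to{\rm End}(\bbC^{2m})$ linear.

Fix $a$ and $x_a$, and put $\sigma_i=\omega(S^a_i(x_a)\,\cdot,\cdot)$ for $i\neq a$. The terms of type $x_ax_ix_j$ show that $\sigma_i$ is the transpose of $\sigma_j$ for distinct $i,j\neq a$. There are three such indices, so the $\sigma_i$ are equal and symmetric. Thus $S^a_i=S^a$ does not depend on $i$ and takes values in the symplectic Lie algebra. Subtract $q_B$ with $B_x=\sum_aS^a(x_a)$. Then each $q_i$ depends on $x_i$ only, and \eqref{sym} forces $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} b)]
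We must show that $\cT=\cI$ for every space outside the table.

If $G/H$ is a group manifold, then $V\simeq\fh$ is the adjoint representation. Dixmier's theorem \cite[Theorem 2.1]{D} states that a polynomial vector field on a complex semisimple Lie algebra which annihilates all invariant polynomials has the form $p\mapsto[Y(p),p]$ with $Y$ polynomial. For a real quadratic field we may replace $Y$ by the real part of its linear term.

Let $\fg$ be simple. If $r\geq3$, Propositions \ref{general} and \ref{wt3} cover all cases. For $r=2$, Cartan's list \cite{He} consists of the spaces in the table and the following ones.
\begin{itemize}
\item $\sug(3)/\sog(3)$ and ${\bf G}_2/\sog(4)$. Here $\fm=0$, and Proposition \ref{general} applies.
\item The quadrics $\sog(m+2)/(\sog(2)\times\sog(m))$, $m\geq3$. They are of tube type, and Proposition \ref{wt3} applies.
\item The quaternionic Grassmannians of Proposition \ref{quat}.
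\item $\sug(6)/\spg(3)$. By \cite[\S6]{N}, an element $\xi\in{\rm Hom}(V,\soa(V))$ for which $\xi_pp$ annihilates the invariant cubic lies in ${\rm Hom}(V,\fh)\oplus\bigwedge^3V$. Every quadratic field annihilating $|p|^2$ has the form $\xi_pp$, so $\cT=\cI$.\qedhere
\end{itemize}
\end{proof}

\begin{remark}\label{uniq}
The characteristic connection is unique unless $G/H$ is a group manifold \cite[Theorem 2.1]{AFH}; see also \cite{Na,OR}. For a group manifold one can always add a multiple of the Cartan 3-form to the torsion. Part b) also holds, with the same proof, when $H$ is replaced by the possibly disconnected stabilizer of $\ten$ in ${\bf O}(V)$.
\end{remark}

\section{Examples in dimensions 26, $4m$, 20 and 32}

We now prove part c). Suppose that we are given an orthogonal decomposition $V=\fv\oplus\fz\oplus\mathfrak e$ and a linear map $J:\fz\to\soa(\fv)$. Make $V$ a two-step nilpotent Lie algebra by declaring $\fz\oplus\mathfrak e$ central and defining a new bracket $\fv\times\fv\to\fz$ by
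$$\la[v,v']_J,z\ra=\la J_zv,v'\ra .$$
The corresponding simply connected group carries a left invariant $H$ structure. The flat connection for which left invariant fields are parallel is an $H$-connection. By the Koszul formula, the field of Proposition \ref{red} is the same at all points:
\begin{equation}\label{nil}
q(p)=-J_zv,\qquad p=v+z+p_0,\quad p_0\in\mathfrak e .
\end{equation}
In the examples below the structure constants are rational in a suitable basis. So the group has a cocompact lattice, and the structure descends to the quotient. It suffices to check that $q\in\cT$ and $q\notin\cI$.

The groups that we use come from the theory of geodesic orbit and commutative nilmanifolds. The first is a product of $\bbR^3$ with one of Riehm's groups of Heisenberg type \cite{R}, and for the others compare \cite{V}. Our verification that $q\in\cT$ is an instance of Gordon's geodesic orbit criterion \cite{Go}.

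\subsection{An ${\bf F}_4$ structure}
Here $V=\fa\oplus U_1\oplus U_2\oplus U_3$, and $\fm=\soa(8)$ acts on the $U_i$ by its three 8-dimensional representations. Fix a unit vector $e\in U_1$, with stabilizer $\fk=\mathfrak{spin}(7)\subset\fm$. As $\fk$-modules, both $U_2$ and $U_3$ are the spin module $S=\bbR^8$. Put
$$\fz=U_1\cap e^\perp,\qquad\fv=U_2\oplus U_3=S\oplus S,\qquad\mathfrak e=\fa\oplus\bbR e,$$
and let $J_z=c(z)\oplus c(z)$, where $c(z)$ is Clifford multiplication by $z\in\fz=\bbR^7$.

For $z\neq0$, the stabilizer of $z$ in $\fk$ is the algebra $\mathfrak{su}(4)$ of the complex structure $c(z)/|z|$ on $S$. Given $v=(v_2,v_3)$, choose a complex 2-plane in $S$ containing $v_2$ and $v_3$. Let $X$ be $c(z)$ on this plane and $-c(z)$ on its orthogonal complement. Then $X\in\mathfrak{su}(4)$, and $X$ annihilates $z$ and $\mathfrak e$. Hence $Xp=J_zv$, so $q\in\cT$.

Suppose that $J_zv=B_pp$ for a linear map $B:V\to\fh$. Polarization gives $B_ax=-B_xa\in V_a^\perp$ for $a\in\fa$ and $x\in V$. By skew symmetry $B_aV_a=0$. If $a$ lies in the kernel of a root, then $B_a$ belongs to $\fm$ and annihilates one of the $U_i$, so $B_a=0$. These kernels span $\fa$, so $B$ vanishes on $\fa$. It follows that $B_x\fa=0$, that is, $B_x\in\fm$ for all $x$.

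For $v\in\fv$ and $z\in\fz$ we have
$$B_ev+B_ve=0,\qquad B_zv+B_vz=J_zv,\qquad B_ze+B_ez=0 .$$
The $\fv$-component of the first equation gives $B_e=0$. The third then gives $B_z\in\fk$. By the $\fv$-component of the second, $B_z$ acts on $S$ as $c(z)$. This is impossible for $z\neq0$, because $\soa(S)=\mathfrak{spin}(7)\oplus c(\bbR^7)$. Hence $q\notin\cI$.

\begin{remark}
By \cite[\S6]{N}, in this case $\cT/\cI$ is the 52-dimensional representation of ${\bf F}_4$. The example shows that this component really occurs. So `restricted nearly integrable' cannot be replaced by `nearly integrable' in dimension 26, even for compact locally homogeneous manifolds.
\end{remark}

\subsection{The Hermitian exceptions}
For the last three rows of the table take $\ell=3,4,5$ respectively, and put $E=\bbC^\ell$. In each case there is a subgroup $\sug(\ell)\subset H$ such that, as a complex module,
$$V=E\oplus{\textstyle\bigwedge^2}E^*\oplus\mathfrak e,$$
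with trivial action on $\mathfrak e$. Indeed:
\begin{itemize}
\item for $\ell=3$, $V=\bbC^m\oplus\bbC^m=E\oplus E\oplus\bbC^{2(m-3)}$, and $E\simeq\bigwedge^2E^*$;
\item for $\ell=4$, $V=\bigwedge^2(E\oplus\bbC)=E\oplus\bigwedge^2E$, and $\bigwedge^2E\simeq\bigwedge^2E^*$;
\item for $\ell=5$, $V$ is the half-spin module $\bbC\oplus\bigwedge^2E^*\oplus\bigwedge^4E^*$, and $\bigwedge^4E^*\simeq E$.
\end{itemize}
Put $\fv=E$ and $\fz=\bigwedge^2E^*$, and define $J$ by
$$\la J_zv,v'\ra={\rm Re}\,z(v,v').$$

In a suitable unitary basis $z=\sum_i\lambda_i\,e^{2i-1}\wedge e^{2i}$. Then $J_z$ is a sum of skew symmetric endomorphisms of the planes $E_i=\bbC e_{2i-1}\oplus\bbC e_{2i}$. The subgroup $\prod_i\sug(E_i)\subset\sug(\ell)$ fixes $z$ and $\mathfrak e$, and each factor is transitive on the spheres of $E_i$. So its Lie algebra contains an element $X$ with $Xv=J_zv$. Hence $Xp=J_zv$, and $q\in\cT$.

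On the other hand, the form $t$ of the field \eqref{nil} is the real part of a nonzero complex trilinear form. Thus $q$ has nonzero components of weight $\pm3$, and $q\notin\cI$. This completes the proof of Theorem \ref{main}.

\section{The `magic square'}

None of the eight magic square spaces proposed in \cite{N} is in our table, and neither is ${\bf G}_2/\sog(4)$. The tenth model is its last entry. Lemma \ref{simons} and Theorem \ref{main} therefore answer both questions of \cite{N}. The degrees below are the second smallest degrees of the Weyl groups $C_3$, $F_4$, $G_2$ and $B_2$, and the groups are given up to covering.

\begin{corollary}
Each of the following geometries is defined, up to the components of the structure group, by the metric and one symmetric tensor $\ten$ of the indicated degree. A characteristic connection exists exactly under the condition in the last column, and it is then unique.
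\begin{center}
\begin{tabular}{|c|c|c|l|}
\hline
$\dim M$&$H$&$\deg\ten$&{\rm Condition}\\
\hline\hline
$12$&$\ug(3)$&$4$&$\ten$ {\rm Killing}\\
$18$&${\bf S}(\ug(3)\times\ug(3))$&$4$&$\ten$ {\rm Killing}\\
$30$&$\ug(6)$&$4$&$\ten$ {\rm Killing}\\
$54$&${\bf E}_6\times\sog(2)$&$4$&$\ten$ {\rm Killing}\\
\hline
$28$&$\spg(3)\times\sug(2)$&$6$&$\ten$ {\rm Killing}\\
$40$&$\sug(6)\times\sug(2)$&$6$&$\ten$ {\rm Killing}\\
$64$&$\spin(12)\times\sug(2)$&$6$&$\ten$ {\rm Killing}\\
$112$&${\bf E}_7\times\sug(2)$&$6$&$\ten$ {\rm Killing}\\
\hline
$8$&$\sug(2)\times\sug(2)$&$6$&$\ten$ {\rm Killing}\\
$32$&$\spin(10)\times\sog(2)$&$4$&$\ten$ {\rm Killing and} $N$ {\rm a 3-form}\\
\hline
\end{tabular}
\end{center}
In the last row the condition on the Nijenhuis tensor $N$ cannot be omitted.
\end{corollary}

The criterion in the first four rows, and the defining tensors in the first eight, are due to Gutt \cite{Gu}. The sextic in dimension 8 is from \cite{N}.

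\end{document}
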